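\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb}
\usepackage[margin=2.0cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lring}{\mathfrak{L}_{\rm ring}}
\newcommand{\Lval}{\mathfrak{L}_{\rm val}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ls}[1]{(\!(#1)\!)}
\newcommand{\ps}[1]{[\![#1]\!]}

\numberwithin{equation}{section}

\title{On the existential theory of the completions of a global function field: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the decidability theorem of Dittmann and Fehm for the existential theories of all, and of almost all, completions of a global function field.
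\end{abstract}

\maketitle

\section{Introduction}

\noindent
A polynomial over a global field $K$ can have a zero in $K$ only if it has one in every completion of $K$, and one would like to test this necessary condition by an algorithm. For number fields this is possible by work of Ax. The Ax--Kochen--Ershov principle moves the question to the residue fields, where the following applies:

\begin{theorem}[{\cite[Theorems 9, 13, 13']{Ax}}]\label{thm:Ax}
It is decidable whether a given sentence in the language of rings holds in all finite fields, and whether it holds in all but finitely many of them.
\end{theorem}

For the completions $\mathbb{F}_q\ls{t}$ of a global function field there are substitutes for this principle on the level of existential sentences. Anscombe and Fehm \cite{AF16} treated sentences without parameters. Denef and Schoutens \cite{DS} allowed the parameter $t$ at the price of assuming resolution of singularities, and Anscombe, Dittmann and Fehm \cite{ADF23} weakened this assumption to:
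\begin{enumerate}
\item[(R4)] If $L$ is a large field, and an extension $F$ of $L$ carries a valuation that is trivial on $L$ and has residue field $L$, then $L$ is existentially closed in $F$.
\end{enumerate}
A field $L$ is called {\em large} if it is existentially closed in $L\ls{t}$. Starting from these results, Dittmann and Fehm proved the following theorem, in which $\Lring$ and $\Lval$ are the languages of rings and of valued fields, and ``almost all'' means all but finitely many.

\begin{theorem}[{\cite[Theorem 1.4]{DF}}]\label{thm:main}
Let $K$ be a global function field. There are algorithms that decide whether
\begin{enumerate}[$(a)$]
\item an existential $\Lval$-sentence holds in all completions of $K$,
\item an existential $\Lval$-sentence holds in almost all completions of $K$,
\item an existential $\Lval(K)$-sentence holds in almost all completions of the perfect hull of $K$,
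\item an existential $\Lring(K)$-sentence holds in almost all completions of $K$,
\end{enumerate}
and, if {\rm(R4)} is true, whether
\begin{enumerate}[$(a)$]
\setcounter{enumi}{4}
\item an existential $\Lval(K)$-sentence holds in all completions of $K$,
\item an existential $\Lval(K)$-sentence holds in almost all completions of $K$.
\end{enumerate}
The same is true for boolean combinations of existential sentences.
\end{theorem}

The proof in \cite{DF} uses four theories of henselian fields, with a transfer principle for each. It quotes the main theorems of \cite{AF16} and \cite{ADF23}, and the formalism of \cite{AF23}. Its principal obstacle is that an ultraproduct of the completions has a residue field that is inseparable over $K$. This is overcome in \cite{DF} by a ramification axiom, and in Dittmann's more general treatment \cite{Dit26} by formal smoothness.

The purpose of this note is to prove Theorem \ref{thm:main} without meeting that obstacle. We use a single theory, which has no constants from $K$ and only perfect residue fields. Its one property that we need is that existential formulas with {\em free variables ranging over a coefficient field} can be translated into formulas about that field (Proposition \ref{prop:elim}). The parameters from $K$ are removed in each completion separately: a tuple generating $K$ is a point on a smooth curve, and up to isomorphism it is just an immersed arc through its own residue (Lemma \ref{lem:arc}). This holds at ramified places as well, so no places need separate treatment in the passage from ``almost all'' to ``all''.

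We use no result of \cite{DF}, \cite{AF16}, \cite{AF23} or \cite{ADF23}, although several ideas come from these papers, see Remarks \ref{rem:credit1} and \ref{rem:credit2}. Apart from textbook facts we quote only Theorem \ref{thm:Ax}, a counting estimate in finite fields, and Kuhlmann's theorem that (R4) holds for perfect $L$. The last of these is a special case of \cite[Corollary 5.7]{AF16}, one of the results quoted in \cite{DF}. The axiomatisations that \cite{DF} and \cite{Dit26} obtain in addition to decidability are not discussed here.

Section \ref{sec:notation} deals with the residue fields. Section \ref{sec:const} contains the translation and parts (a) and (b), Section \ref{sec:perf} part (c), and Section \ref{sec:param} parts (d), (e) and (f).

\section{Notation and preliminaries}
\label{sec:notation}

\noindent
Let $\Lring=\{+,-,\cdot,0,1\}$ and $\Lval=\Lring\cup\{\OO\}$. We write $\OO$ also for the valuation ring of the valued field under discussion. A {\em coefficient field} is a subfield of $\OO$ that maps onto the residue field. Throughout, $p$ is the characteristic of $K$, and a {\em system} is a finite tuple of polynomials over $\Fp$. The two remaining results that we quote are:

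\begin{theorem}[{\cite[Theorem 17]{Kuh}}]\label{thm:Kuh}
A perfect large field $L$ is existentially closed in every extension carrying a valuation that is trivial on $L$ and has residue field $L$.
\end{theorem}

\begin{theorem}[{\cite[Main Theorem]{CDM}}]\label{thm:CDM}
For every $\Lring$-formula there are $N,\varepsilon>0$ such that, in every finite field $k$, the set it defines has at most $N$ or at least $\varepsilon|k|$ elements.
\end{theorem}

We use freely that nontrivially valued henselian fields are large \cite[Example 5.6.2]{Jarden}, and that coarsenings of henselian valuations are henselian \cite[Corollary 4.1.4]{EP}. For fields $D\subseteq F$ of characteristic $p$ and $t\in D$, we note:
\begin{equation}\label{eq:sep}
\mbox{if $D=D^p(t)$ and $t\notin F^p$, then $F/D$ is separable,}
\end{equation}
because $D^{1/p}=D(t^{1/p})$ is then linearly disjoint from $F$ over $D$.

For a place $v$ of $K$, let $Kv$ be the residue field and $\hat K_v\cong Kv\ls{\pi}$ the completion. Fix $t\in K\setminus K^p$ and let $R$ be the integral closure of $\Fp[t]$ in $K$. It is a Dedekind domain, free of some finite rank $m$ over $\Fp[t]$. Write $R=\Fp[c]$ with $c=(c_1,\dots,c_n)$ and $c_1=t$, and let $f$ be a system generating the ideal of relations of $c$. The maximal ideals of $R$ correspond to the places in the cofinite set
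$$
 P=\{v: v(t)\geq0\}.
$$
For $v\in P$, the residue $c_v$ of $c$ generates $Kv$. Each place of $K$ lies in $P$ or in the corresponding set for $t^{-1}$. As we can run every algorithm once for $t$ and once for $t^{-1}$, {\em it suffices to prove Theorem \ref{thm:main} with $v$ ranging over $P$}.

Elements of $K$ are given as quotients $g(c)/h(c)$. Such a constant can be replaced by an existentially quantified variable $z$ with $h(c)z=g(c)$. We may therefore write every existential $\Lval(K)$- or $\Lring(K)$-sentence as $\varphi(c)$, with $\varphi(x)$ an existential $\Lval$- or $\Lring$-formula, respectively.

The next lemma is classical, cf.~\cite[\S20.9]{FJ}. We include a deduction from the theorems above.

\begin{lemma}\label{lem:res}
Given an $\Lring$-formula $\psi(x)$, one can decide whether $B=\{v\in P:Kv\not\models\psi(c_v)\}$ is finite, and if so, list its elements.
\end{lemma}

\begin{proof}
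Let $k$ run over the finite fields of characteristic $p$. Put
$$
 S(k)=\{a\in k^n: f(a)=0,\ k\not\models\psi(a)\},\qquad A(k)=\{a_1:a\in S(k)\}.
$$
Zeros of $f$ are homomorphisms $R\to k$, so at most $m$ of them have the same first coordinate. Hence $|S(k)|\leq m|A(k)|$, and at most $2m|k|^{1/2}$ elements of $S(k)$ generate a proper subfield of $k$. The other elements correspond to the pairs consisting of a place $v\in B$ and an isomorphism $Kv\to k$.

Let $\sigma$ be the sentence saying that every $z\in k$ is a quotient of two differences of elements of $A(k)$. It fails if $|A(k)|^4<|k|$. It holds if $|A(k)|^2>|k|$, since then $(y,y')\mapsto y+zy'$ is not injective on $A(k)^2$.

If $|S(k)|$ is unbounded, then by Theorem \ref{thm:CDM} it is at least $\varepsilon|k|$ for infinitely many $k$. In this case $B$ is infinite and $\sigma$ holds in infinitely many $k$. If $|S(k)|\leq M$ for all $k$, then $[Kv:\Fp]\leq M$ for all $v\in B$, and $\sigma$ holds in only finitely many $k$. So Theorem \ref{thm:Ax} tells us which case occurs. In the second case it also lets us find a bound $M$, by trying $M=1,2,\dots$, and it remains to test the finitely many places of degree at most $M$.
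\end{proof}

Let $M_v$ be the completions occurring in one of the parts of Theorem \ref{thm:main}. By Lemma \ref{lem:res}, that part follows once we can compute, from each existential sentence $\varphi(c)$ of the relevant language, an $\Lring$-formula $\psi(x)$ such that
\begin{equation}\label{eq:goal}
\tag{$\ast$} M_v\models\varphi(c)\quad\Longleftrightarrow\quad Kv\models\psi(c_v)
\end{equation}
for all, respectively almost all, $v\in P$. Since \eqref{eq:goal} passes to boolean combinations, this also gives the last assertion of the theorem.

\section{Existential $\Lval$-formulas with constant parameters}
\label{sec:const}

\noindent
Expand $\Lval$ by a unary predicate and a constant symbol $\pi$. Let $T$ be the computably axiomatised theory of triples $(F,k,\pi)$, where $F$ is a henselian valued field of characteristic $p$, $k$ is a perfect coefficient field, and $\pi\neq0$ generates the maximal ideal of $\OO$. For perfect $k$ of characteristic $p$, the field $k\ls{\pi}$ is a model.

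\begin{proposition}\label{prop:elim}
Let $\varphi(x)$ be an existential $\Lval(\pi)$-formula, and assume one of the following:
\begin{enumerate}[{\rm(i)}]
\item $\pi$ does not occur in $\varphi$;
\item $\varphi$ has the form $\exists y\in\OO^r\,(g(x,\pi,y)=0)$ for a system $g$;
\item {\rm(R4)} holds.
\end{enumerate}
Then one can compute an existential $\Lring$-formula $\psi(x)$ such that, for all $(F,k,\pi)\models T$ and all tuples $a$ from $k$,
$$
 F\models\varphi(a)\quad\Longleftrightarrow\quad k\models\psi(a).
$$
\end{proposition}

For the next two lemmas let $(F,k,\pi)\models T$ be $\aleph_1$-saturated, and put $E=k\ls{\pi}$. Since $\OO=k\oplus\pi\OO$, expansion in powers of $\pi$ is a homomorphism $\OO\to k\ps{\pi}$ with kernel $\bigcap_j\pi^j\OO$. It is surjective by saturation. Inverting $\pi$ gives
$$
 \rho\colon\OO[\pi^{-1}]\longrightarrow E,
$$
which is thus the residue map of the henselian valuation ring $\OO[\pi^{-1}]$. It is the identity on $k(\pi)$, and $\rho^{-1}(k\ps{\pi})=\OO$.

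\begin{lemma}\label{lem:section}
There is a $k(\pi)$-homomorphism $s\colon E\to\OO[\pi^{-1}]$ with $\rho\circ s={\rm id}$.
\end{lemma}

\begin{proof}
By a {\em lift} of a subring of $E$ containing $k(\pi)$ we mean a $k(\pi)$-homomorphism $s$ from it to $\OO[\pi^{-1}]$ with $\rho\circ s={\rm id}$. A lift sends nonzero elements to units, so it extends to the fraction field. Consider lifts of fields $D$ with $D=D^p(\pi)$. As $k$ is perfect, $k(\pi)$ is such a field. By Zorn's lemma there is a maximal such lift $(D,s)$, and we show that every $e\in E$ lies in $D$.

Each element of $E$ can be written uniquely as $\sum_{i=0}^{p-1}e_i^p\pi^i$. Let $X$ be a countable subset of $E$ that contains $e$ and is closed under taking the components $e_i$. Then $D(X)=D(X)^p(\pi)$, so by maximality it suffices to extend $s$ to a lift of $D[X]$.

For finite $X_0\subseteq X$, the extension $D(X_0)/D$ is separable by \eqref{eq:sep}. So $s$ extends to a lift of $D(X_0)$: choose any preimages under $\rho$ of a separating transcendence basis, and then lift a primitive element by Hensel's lemma. Now fix $\tilde x\in\rho^{-1}(x)$ for each $x\in X$. Extending $s$ to a lift of $D[X]$ means finding $(y_x)_{x\in X}$ in $F$ such that
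\begin{itemize}
\item $y_x-\tilde x\in\pi^j\OO$ for all $x\in X$ and $j\in\mathbb{N}$, and
\item the $y_x$ satisfy the images under $s$ of the polynomial relations of $X$ over $D$.
\end{itemize}
By Hilbert's basis theorem, countably many relations suffice. We have just seen that any finitely many of these conditions can be met, so by saturation all of them can.
\end{proof}

We identify $E$ with $s(E)$. Since $\rho^{-1}(k\ps{\pi})=\OO$, this makes $E$ an $\Lval(\pi)$-substructure of $F$.

\begin{lemma}\label{lem:descent}
Let $\varphi$ be as in Proposition \ref{prop:elim} and $a$ a tuple from $k$. If $F\models\varphi(a)$, then $E\models\varphi(a)$.
\end{lemma}

\begin{proof}
In case (ii), apply $\rho$ to a solution. In case (i) let $E'\subseteq F'$ be the perfect hulls of $E\subseteq F$, and in case (iii) let $E'=E$ and $F'=F$. The valuation given by $\OO[\pi^{-1}]$, extended to $F'$, is trivial on $E'$ and has residue field $E'$. The field $E'$ is large, being henselian for the $\pi$-adic valuation $v_\pi$. So by Theorem \ref{thm:Kuh}, respectively (R4), it is existentially closed in $F'$ as a field. In particular, every finitely generated $E'$-subalgebra of $F'$ has an $E'$-homomorphism to $E'$.

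Write $\varphi(x)$ as $\exists y\,\chi(x,y)$, where $\chi$ is a boolean combination of conditions $g=0$ and $g\in\OO$ with polynomials $g(x,\pi,y)$. Choose $b$ with $F\models\chi(a,b)$, and let $Z$ be the finite set of nonzero values $g(a,\pi,b)$ of these polynomials. For $z\in Z$ define $z'\in\pi\OO$ by
$$
 z'=z-\bar z\ \mbox{ if $z\in\OO$ has residue $\bar z\in k$},\qquad z'=z^{-1}\ \mbox{ if $z\notin\OO$}.
$$
Fix a prime $\ell\neq p$. By Hensel's lemma there are $u_z\in F$ with $u_z^\ell=1+(z')^\ell/\pi$. Take an $E'$-homomorphism
$$
 h\colon E'[\,b,\ z^{-1},\ u_z: z\in Z\,]\longrightarrow E'.
$$
If we had $v_\pi(h(z'))\leq0$, then $\ell\, v_\pi(h(u_z))=\ell\, v_\pi(h(z'))-1$, which is impossible in $\mathbb{Z}[1/p]$. So $v_\pi(h(z'))>0$. Hence for each $z\in Z$ we have $h(z)\neq0$, and $v_\pi(h(z))\geq0$ if and only if $z\in\OO$. Therefore $E'\models\chi(a,h(b))$.

This settles case (iii). In case (i), the tuple $h(b)$ lies in $k\ls{\pi^{1/p^j}}$ for some $j$. This valued field is isomorphic to $E$ over $k$, and $\pi$ does not occur in $\varphi$, so $E\models\varphi(a)$.
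\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:elim}]
Let $(F,k,\pi)$ and $(F_1,k_1,\pi_1)$ be models of $T$, with tuples $a$ from $k$ and $a_1$ from $k_1$. Suppose that $F\models\varphi(a)$, and that every existential $\Lring$-formula true of $a$ in $k$ is true of $a_1$ in $k_1$. We claim that $F_1\models\varphi(a_1)$. Passing to elementary extensions, we may assume that both models are $\aleph_1$-saturated and that the second is $|k|^+$-saturated. Then there is an embedding $k\to k_1$ with $a\mapsto a_1$ \cite[Lemma 5.2.1]{CK}. Together with Lemma \ref{lem:section}, it gives $\Lval(\pi)$-embeddings
$$
 k\ls{\pi}\longrightarrow k_1\ls{\pi_1}\longrightarrow F_1.
$$
As $k\ls{\pi}\models\varphi(a)$ by Lemma \ref{lem:descent}, the claim follows.

By compactness, whenever $F\models\varphi(a)$, a single existential formula true of $a$ in $k$ already implies $\varphi$ modulo $T$, when read in the coefficient field. By compactness again, on tuples from the coefficient field $\varphi$ is equivalent modulo $T$ to a finite disjunction $\psi$ of such formulas. We find such a $\psi$ by enumerating the consequences of $T$.
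\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a,b)]
Apply case (i) of Proposition \ref{prop:elim} to the given sentence. Since $\hat K_v\cong Kv\ls{\pi}$, we obtain \eqref{eq:goal} for all $v\in P$.
\end{proof}

\begin{remark}\label{rem:credit1}
The three cases of Proposition \ref{prop:elim} are versions, uniform in $k$ and $a$, of known results: (i) of \cite{AF16}, (ii) of the effective form \cite{BDLD} of Greenberg's theorem \cite{Greenberg}, and (iii) of \cite{ADF23}. The strategy of saturating, coarsening, lifting the residue field and applying (R4) is that of \cite[Propositions 4.5 and 4.11]{ADF23}; see also \cite{AF26}, and \cite[Remarks 2.4 and 4.18]{ADF23} for the known cases of (R4). The passage from embeddings to a computable translation is a standard argument, developed systematically in \cite{AF23}, and parameters from the residue field are considered in \cite{AF24}. The use of $\ell$-th powers to detect the valuation goes back to Julia Robinson.
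\end{remark}

\section{Existential $\Lval$-theory over the perfect hull}
\label{sec:perf}

\noindent
The completions of the perfect hull of $K$ have no uniformiser. In case (i) of Proposition \ref{prop:elim}, however, none is needed.

\begin{lemma}\label{lem:sandwich}
Let $\varphi(x)$ be an existential $\Lval$-formula, and let $\psi(x)$ be given by Proposition \ref{prop:elim}. Let $F$ be a nontrivially valued henselian field of characteristic $p$ with a perfect coefficient field $k$. Then for tuples $a$ from $k$ we have $F\models\varphi(a)$ if and only if $k\models\psi(a)$.
\end{lemma}

\begin{proof}
Let $w$ be the valuation of $F$. Choose $\pi_0\in F^\times$ with $w(\pi_0)>0$, and let $F_0\subseteq F$ be the henselisation of $k(\pi_0)$. Let $F_1$ be the henselisation of the rational function field $F(\pi_1)$ for the valuation
$$
 \sum\nolimits_i b_i\pi_1^i\longmapsto\min\nolimits_i\,(w(b_i),i)\in wF\times\mathbb{Z},
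$$
with the lexicographic order. Both $(F_0,k,\pi_0)$ and $(F_1,k,\pi_1)$ are models of $T$, and $F_0\subseteq F\subseteq F_1$. Thus
$$
 k\models\psi(a)\ \Rightarrow\ F_0\models\varphi(a)\ \Rightarrow\ F\models\varphi(a)\ \Rightarrow\ F_1\models\varphi(a)\ \Rightarrow\ k\models\psi(a),
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
The completion $M_v$ of the perfect hull of $K$ at $v$ is perfect and henselian, with residue field $Kv$. We claim that $\varphi$ and $\psi$ as in Lemma \ref{lem:sandwich} satisfy \eqref{eq:goal} for almost all $v$. If not, let $F$ be a nonprincipal ultraproduct of the $M_v$ for which \eqref{eq:goal} fails. Each element of $K$ has only finitely many poles, so $K\subseteq\OO$.

Let $k$ be a maximal subfield of $\OO$ containing $K$. As $\OO$ is integrally closed, $k$ is algebraically closed in the perfect field $F$, and so is perfect. The residue field of $F$ is algebraic over $k$, since an element with transcendental residue could be adjoined to $k$. By Hensel's lemma, $k$ is therefore a coefficient field. The residue map identifies $(k,c)$ with the ultraproduct of the $(Kv,c_v)$. By \L o\'s's theorem, exactly one of $F\models\varphi(c)$ and $k\models\psi(c)$ holds, which contradicts Lemma \ref{lem:sandwich}.
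\end{proof}

\section{Existential $\Lring$- and $\Lval$-theory with parameters}
\label{sec:param}

\noindent
To apply Proposition \ref{prop:elim} to sentences about $\hat K_v$ with parameters from $K$, we replace $c$ by the constant tuple $c_v$. For an $\Lval$-formula $\varphi(x)$, let $\varphi^*(x)$ be the $\Lval(\pi)$-formula
$$
 \exists u\in\OO^n\,\Big(f(x+\pi u)=0\ \wedge\ \prod_{i=1}^n(u_i-1)=0\ \wedge\ \varphi(x+\pi u)\Big).
$$

\begin{lemma}\label{lem:arc}
For every $v\in P$, we have $\hat K_v\models\varphi(c)$ if and only if $Kv\ls{\pi}\models\varphi^*(c_v)$.
\end{lemma}

\begin{proof}
Put $k=Kv$ and $a=c_v$, and view $k$ as the coefficient field of $\hat K_v$. Call $b\in a+\pi k\ps{\pi}^n$ an {\em arc} if $f(b)=0$ and $b_i=a_i+\pi$ for some $i$. Then $\varphi^*(a)$ says that some arc satisfies $\varphi$. It suffices to show that some isomorphism of valued fields $\hat K_v\to k\ls{\pi}$ maps $c$ to an arc, and that every arc arises in this way.

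Let $\mathfrak m$ be the maximal ideal of the valuation ring of $\hat K_v$. The ring $R$ has an element of value $1$, so it is not contained in the ring $k+\mathfrak m^2$. Hence some $c_i-a_i$ is a uniformiser. The continuous $k$-isomorphism $\hat K_v\to k\ls{\pi}$ sending it to $\pi$ maps $c$ to an arc.

Conversely, an arc $b$ defines a homomorphism $R\to k\ps{\pi}$, $c\mapsto b$. It is injective, because proper quotients of $R$ are finite and $a_i+\pi$ is transcendental. The preimage of $\pi k\ps{\pi}$ is the kernel of $c\mapsto a$, that is, the maximal ideal belonging to $v$. So the homomorphism extends to an embedding of valued fields $\hat K_v\to k\ls{\pi}$. Its image is complete and contains a field with $|k|$ elements. It therefore contains $k$ and $\pi=b_i-a_i$, and so is all of $k\ls{\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(e,f)]
If $\varphi$ is existential, then so is $\varphi^*$. Apply case (iii) of Proposition \ref{prop:elim} to $\varphi^*$. By Lemma \ref{lem:arc}, the resulting $\psi$ satisfies \eqref{eq:goal} for all $v\in P$.
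\end{proof}

In the language of rings, case (ii) can take the place of (R4), because solutions can almost always be chosen integral.

\begin{lemma}\label{lem:integral}
Let $g(x,y)$ be a system. For almost all $v$, if $g(c,y)=0$ has a solution in $\hat K_v$, then it has one in the valuation ring of $\hat K_v$.
\end{lemma}

\begin{proof}
Otherwise let $F$ be a nonprincipal ultraproduct of exceptional $\hat K_v$. Then there is a solution $b$ in $F$, but none in $\OO$. As before $K\subseteq\OO$, so $\OO$ also contains the relative algebraic closure $K'$ of $K$ in $K(b)$, which is finite over $K$.

Since $K=K^p(t)$ contains a uniformiser at each $v$, the element $t$ is not a $p$-th power in any $\hat K_v$, and so not in $F$. As $[K':K'^p]=p$, it follows that $K'=K'^p(t)$. By \eqref{eq:sep} the extension $K(b)/K'$ is separable, and hence regular. Thus the smooth locus $V$ of ${\rm Spec}\,K'[b]$ is a nonempty geometrically integral $K'$-variety.

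The residue field of $F$ is an infinite ultraproduct of finite fields, so $V$ has a point over it by the Lang--Weil estimate, cf.~\cite[\S20.10]{FJ}. Since $V$ is smooth and $\OO$ is henselian, this point lifts to a $K'$-homomorphism $K'[b]\to\OO$ \cite[\S2.3, Proposition 5]{BLR}. The image of $b$ is a solution in $\OO$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(d)]
Over fields, an existential $\Lring$-formula $\varphi(x)$ can be effectively rewritten as $\exists y\,(g(x,y)=0)$ for a system $g$. Let $\varphi_0(x)$ be $\exists y\in\OO^r\,(g(x,y)=0)$. After moving its quantifiers to the front, $\varphi_0^*$ falls under case (ii) of Proposition \ref{prop:elim}, which yields a formula $\psi$. By Lemmas \ref{lem:integral} and \ref{lem:arc}, for almost all $v\in P$,
$$
 \hat K_v\models\varphi(c)\ \Longleftrightarrow\ \hat K_v\models\varphi_0(c)\ \Longleftrightarrow\ Kv\ls{\pi}\models\varphi_0^*(c_v)\ \Longleftrightarrow\ Kv\models\psi(c_v).
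$$
This is \eqref{eq:goal}, and the proof of Theorem \ref{thm:main} is complete.
\end{proof}

\begin{remark}\label{rem:credit2}
The difference between $t$ and a lift of its residue already serves as a uniformiser in the proof of \cite[Proposition 6.2]{DF}. There it is formed in an arbitrary henselian field over $K$, and the ramification axiom is needed to ensure that it is a uniformiser. Lemma \ref{lem:arc} takes this step in the completions themselves. The use of ultraproducts for part (c) follows \cite[Proposition 4.4]{DF}, and the idea of finding a smooth point over the residue field and lifting it, used in Lemma \ref{lem:integral}, is that of \cite[Proposition 5.1]{DF}.
\end{remark}

\begin{thebibliography}{BDLD79}
\footnotesize

\bibitem[ADF23]{ADF23}
S.~Anscombe, P.~Dittmann and A.~Fehm.
Axiomatizing the existential theory of $\mathbb{F}_q\ls{t}$.
{\em Algebra Number Theory} 17 (2023), 2013--2032.

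\bibitem[AF16]{AF16}
S.~Anscombe and A.~Fehm.
The existential theory of equicharacteristic henselian valued fields.
{\em Algebra Number Theory} 10 (2016), 665--683.

\bibitem[AF23]{AF23}
S.~Anscombe and A.~Fehm.
Interpretations of syntactic fragments of theories of fields.
Preprint, 2023.

\bibitem[AF24]{AF24}
S.~Anscombe and A.~Fehm.
Universal-existential theories of fields.
arXiv:2405.12771, 2024.

\bibitem[AF26]{AF26}
S.~Anscombe and A.~Fehm.
Existential fragments of theories of henselian valued fields.
arXiv:2601.17395, 2026.

\bibitem[Ax68]{Ax}
J.~Ax.
The elementary theory of finite fields.
{\em Ann.\ of Math.} 88 (1968), 239--271.

\bibitem[BDLD79]{BDLD}
J.~Becker, J.~Denef, L.~Lipshitz and L.~van den Dries.
Ultraproducts and approximation in local rings I.
{\em Invent.\ Math.} 51 (1979), 189--203.

\bibitem[BLR90]{BLR}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud.
{\em N\'eron Models}. Springer, 1990.

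\bibitem[CK90]{CK}
C.~C.~Chang and H.~J.~Keisler.
{\em Model Theory}. Third edition, North-Holland, 1990.

\bibitem[CDM92]{CDM}
Z.~Chatzidakis, L.~van den Dries and A.~Macintyre.
Definable sets over finite fields.
{\em J.\ reine angew.\ Math.} 427 (1992), 107--135.

\bibitem[DS03]{DS}
J.~Denef and H.~Schoutens.
On the decidability of the existential theory of $\mathbb{F}_p\ps{t}$.
In {\em Valuation Theory and its Applications II}, Fields Inst.\ Commun.\ 33 (2003), 43--60.

\bibitem[Dit26]{Dit26}
P.~Dittmann.
Existential theories of henselian valued fields under a formal smoothness assumption.
arXiv:2602.20736, 2026.

\bibitem[DF24]{DF}
P.~Dittmann and A.~Fehm.
On the existential theory of the completions of a global field.
arXiv:2401.11930, 2024.

\bibitem[EP05]{EP}
A.~J.~Engler and A.~Prestel.
{\em Valued Fields}. Springer, 2005.

\bibitem[FJ08]{FJ}
M.~D.~Fried and M.~Jarden.
{\em Field Arithmetic}. Third edition, Springer, 2008.

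\bibitem[Gre66]{Greenberg}
M.~J.~Greenberg.
Rational points in Henselian discrete valuation rings.
{\em Publ.\ Math.\ IH\'ES} 31 (1966), 59--64.

\bibitem[Jar11]{Jarden}
M.~Jarden.
{\em Algebraic Patching}. Springer, 2011.

\bibitem[Kuh04]{Kuh}
F.-V.~Kuhlmann.
Places of algebraic function fields in arbitrary characteristic.
{\em Adv.\ Math.} 188 (2004), 399--424.

\end{thebibliography}

\end{document}
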